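\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Pin}{\mathrm{Pin}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\fr}{\mathfrak}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Imag}{Im}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Cohomogeneity one Alexandrov spaces in dimensions at most ten}
\author{Claude}
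\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify closed, simply-connected cohomogeneity one Alexandrov spaces of dimension at most $10$. This includes the smooth manifolds, for which the classification was known up to dimension $7$. For the groups $(S^3)^m\times T^k$ the result holds in all dimensions. We also decide, in every dimension, which simply-connected cohomogeneity one orbifolds are equivariantly homeomorphic to good ones.
\end{abstract}

\subjclass[2020]{53C23, 53C20, 57S15}
\keywords{cohomogeneity one, Alexandrov space, group diagram, orbifold}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Alexandrov spaces are the metric counterpart of Riemannian manifolds with a lower sectional curvature bound. They arise as limits and as quotients of such manifolds, and they may be singular both metrically and topologically. Outside the lowest dimensions they are too varied to be listed, so it is natural to begin with the most symmetric ones. A transitive group of isometries leaves no room for singularities. The first case of interest is therefore that of \emph{cohomogeneity one}, where a compact connected Lie group $G$ acts isometrically with a one-dimensional orbit space.

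Galaz-Garc\'ia and Searle \cite{GS} showed that such an action on a closed, simply-connected Alexandrov space $X$ is encoded by a \emph{group diagram} $(G,H,K^-,K^+)$. Here $H$ is the principal isotropy group, $K^\pm\supset H$ are the isotropy groups of the two non-principal orbits, and $K^\pm/H$ are positively curved homogeneous spaces (circles included). An action is \emph{non-reducible} if no proper closed normal subgroup has the same orbits. All other actions are normal extensions of non-reducible ones \cite{GS,Ho}, and it is customary to list only the latter.

Smooth manifolds of cohomogeneity one were classified up to dimension $4$ by Mostert, Neumann and Parker \cite{Mo,Ne,Pa}, and the simply-connected ones in dimensions $5$, $6$ and $7$ by Hoelscher \cite{Ho}. Alexandrov spaces were treated up to dimension $4$ in \cite{GS}. Galaz-Garc\'ia and Zarei then treated simply-connected topological manifolds \cite{GZtop} and Alexandrov spaces \cite{GZ} up to dimension $7$. The results known to us in higher dimensions concern manifolds and need further hypotheses. For instance, Gambioli \cite{Ga} and Kuroki \cite{Ku} study $\SU(3)$-actions on $8$-manifolds, Frank \cite{Fr} assumes positive Euler characteristic, and DeVito \cite{DV} considers rational spheres. Our first result extends the classification to dimension $10$ with no hypothesis of this kind.

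To state it, let $U=H_0$ be the identity component of $H$, and put $W=N(U)/U$. A \emph{cap} of $(G,U)$ is a closed connected subgroup $L\supset U$ such that $L/U$ is a circle or has an invariant metric of positive curvature. The identity components of $K^\pm$ are caps. Each cap determines two subgroups of $W$,
\[
\I(L)=(L\cap N(U))/U\quad\subset\quad \St(L)=(N(L)\cap N(U))/U .
\]
Tables~\ref{T1}--\ref{T3} list pairs, caps and these two groups. Their notation, and the list of \emph{standard} circle caps, is given in Subsection~\ref{SS:notation}.

\begin{theorem}\label{A}
Let $X$ be a closed, simply-connected Alexandrov space of dimension at most $10$ with an almost effective, non-reducible, isometric cohomogeneity one action of a compact connected Lie group $G$. Up to finite covers and automorphisms of $G$, the action is given by a diagram $(G,H,L^-H,L^+H)$ of the following form.
\begin{enumerate}
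\item $G=G_s\times T^k$ with $k\le2$ and $U\subset G_s$. The pair $(G_s,U)$ is a product, possibly empty, of pairs from Tables~\ref{T1}--\ref{T3}, at most one of which has infinite $W$.
\item Each of $L^\pm$ is a standard circle cap, or equals $SU$ for a group $S$ listed with one of these pairs.
\item $H/U$ is a finite group generated by a subgroup of $\I(L^-)\cap\St(L^+)$ and a subgroup of $\I(L^+)\cap\St(L^-)$.
\item If $L^-/U$ or $L^+/U$ is the flag manifold of an $\SU(3)$ factor, then the image of $H$ in the Weyl group of that factor has order at most $2$.
\item If $k>0$, then the lattice condition \eqref{lattice} holds.
\end{enumerate}
Conversely, every such diagram defines a closed, simply-connected Alexandrov space of cohomogeneity one, of dimension $\dim G/U+1$. If $G$ is covered by $(S^3)^m\times T^k$, then the bound on $\dim X$ is not needed.
\end{theorem}

The smooth actions are those for which every cap $L^\pm$ that is not a circle cap has $L^\pm/U$ a sphere and $H\cap L^\pm=U$. The proof uses only operations on diagrams that are valid in the smooth category. Hence Theorem~\ref{A} also classifies closed, simply-connected cohomogeneity one manifolds of dimensions $8$, $9$ and $10$ up to equivariant diffeomorphism. Different entries of the list may be equivalent, and we do not determine the underlying homeomorphism types.

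As an example, take the pair $(\SU(3),1)$ in row 12, with caps $\SO(3)$ and $\delta\,\SO(3)\delta^{-1}$. The two groups in (3) are tetrahedral, and together they generate $A_4\times\Z_3$. This choice of $H$ gives a $9$-dimensional space in which both normal spaces of directions are $\SO(3)/A_4$.

Theorem~\ref{A} also contains diagrams of dimension at most $7$ that are missing from the tables of \cite{GZ}. (All our comments on that paper refer to its arXiv version of October 2017.) One such family is
\begin{equation}\label{wps}
\bigl(S^3\times S^3,\ \{(z,z^q): z\in S^1\},\ S^1\times S^3,\ S^3\times S^1\bigr),\qquad q\ge2,
\end{equation}
which describes the weighted projective spaces $\CP^3(1,1,q,q)$. These spaces are counterexamples to \cite[Theorem B]{GZ}, which asserts that up to dimension $7$ a simply-connected cohomogeneity one orbifold is always equivariantly homeomorphic to a good one. Our second result gives the exact criterion.

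\begin{theorem}\label{B}
Let $Q$ be a closed smooth orbifold with simply-connected underlying space and an almost effective smooth cohomogeneity one action with diagram $(G,H,K^-,K^+)$. Then $Q$ is equivariantly homeomorphic to a good cohomogeneity one smooth orbifold if and only if
\begin{equation}\label{inj}
\pi_1(K^\pm/H)\to\pi_1(G/H)\ \text{ is injective whenever }\dim K^\pm/H\ge2 .
\end{equation}
This condition always holds if $\dim Q\le5$. It fails for some $Q$ in each dimension $n\ge6$.
\end{theorem}

As in \cite{Ho,GZ}, we prove Theorem~\ref{A} by first restricting the acting groups and then examining cases. The number of cases stays small because we never enumerate the finite groups $H/U$. We show instead that, whatever this group is, its centralizer moves the two caps into one of a few standard positions. Once the caps are in position, the possible groups $H$ are given by (3).

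Section~\ref{S:prelim} contains the background and the general lemmas. Theorem~\ref{A} is proved in Section~\ref{S:A}, and Theorem~\ref{B} in Section~\ref{S:B}. The tables are at the end of the paper.

\section{Preliminaries}\label{S:prelim}

Lie algebras are denoted by gothic letters. We write $S^3$ for the unit quaternions, $S^1=\{e^{i\theta}\}$, $\Pin(2)=S^1\cup jS^1$, and $\Sph^n$ for the $n$-sphere.

\subsection{Alexandrov spaces of cohomogeneity one}

\begin{thm}[{\cite[Theorem A and Proposition 9]{GS}}]\label{structure}
A closed cohomogeneity one Alexandrov space either fibers over a circle or has the form
\[
G\times_{K^-}C(K^-/H)\ \cup_{G/H}\ G\times_{K^+}C(K^+/H),
\]
where $C$ denotes the cone and $K^\pm/H$ are positively curved homogeneous spaces (including $\Sph^0$ and $\Sph^1$). Every such diagram occurs. Two diagrams give equivariantly homeomorphic spaces if and only if they are related by the following operations: exchanging $K^-$ and $K^+$; conjugating the whole diagram; conjugating one of $K^\pm$ by an element of $N(H)_0$.
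\end{thm}

The same operations describe equivariant diffeomorphism of smooth actions \cite[Section 1]{Ho}.

Suppose that $X$ is simply-connected. Then $X$ does not fiber over a circle. Each $K^\pm/H$ is connected or equal to $\Sph^0$ by \cite[Proposition 4]{GS}. In the second case the orbit $G/K^\pm$ is a one-sided hypersurface, and cutting along it and doubling gives a connected double cover of $X$. Thus $K^\pm/H$ are connected and of positive dimension, as we assume from now on. We put
\[
L^\pm=K^\pm_0,\qquad \Gamma=H/U\subset W,\qquad \Gamma^\pm=\Gamma\cap\I(L^\pm).
\]
Then $K^\pm=L^\pm H$ and $\Gamma\subset\St(L^-)\cap\St(L^+)$. The groups $\Gamma^\pm$ are normal in $\Gamma$, and $L^\pm/U\to K^\pm/H$ is a covering with group $\Gamma^\pm$. The group $N(H)_0/U$ is the identity component of the centralizer of $\Gamma$ in $W$. To \emph{move} a cap will mean to conjugate it by an element of this group.

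After passing to a finite cover, $G=G_s\times T^k$ with $G_s$ simply-connected and semisimple. If the action is non-reducible, then
\begin{equation}\label{nonred}
U\subset G_s,\ \text{ and $U$ does not project onto any simple factor of $G_s$.}
\end{equation}
Indeed, otherwise $U$ would map onto $G/G'$ for a proper closed connected normal subgroup $G'$, and $G'$ would have the same orbits as $G$.

\subsection{Positively curved homogeneous spaces}

We use the classification of these spaces in the following form.

\begin{thm}[{\cite[Introduction, Tables A and B]{WZ}}]\label{WZ}
If a compact connected Lie group acts transitively and isometrically on a simply-connected manifold of positive curvature, then so does one of its simple normal subgroups $S$. In dimensions at most $9$, the spaces $S/J$ that occur are the spheres and projective spaces with their transitive linear actions, the Berger space $\Sp(2)/\SU(2)_{\max}$, the flag manifold $\SU(3)/T^2$, and the Aloff--Wallach spaces $\SU(3)/\{\diag(z^p,z^q,z^r)\}$ with $p+q+r=0$ and $pqr\neq0$.

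All of these except the flag manifold have a positively curved $S$-invariant metric that is also invariant under conjugation by $N_S(J)$. For $T^2\subset J'\subset N(T^2)$, the space $\SU(3)/J'$ has an invariant metric of positive curvature if and only if $|J'/T^2|\le2$.
\end{thm}

Hence there are two kinds of caps. For a \emph{circle cap}, $U$ is normal in $L$ and $L/U$ is a circle subgroup of $W$. Every other cap has the form $L=SU$, where $S$ is a connected simple subgroup normalized by $U$. It follows from \eqref{nonred} that
\begin{equation}\label{factor}
\text{a cap that contains a simple factor $G_i$ of $G$ is equal to $G_iU$.}
\end{equation}
For if $S\neq G_i$, then $S$ commutes with $G_i$, and $SU$ does not project onto $G_i$.

\subsection{Further tools}

Assume \eqref{nonred}. For a circle cap $L^\pm$, choose an isomorphism $c^\pm\colon\R/\Z\to L^\pm/U$ and let $w^\pm\in\pi_1(T^k)=\Z^k$ be the class of its projection to $T^k$. For any other cap put $w^\pm=0$. Let $\nu=|\Gamma^-\cap\Gamma^+|$. If both caps are circle caps, choose $s\in\Z$ with $c^-(1/\nu)=c^+(s/\nu)$; otherwise put $s=0$. The \emph{lattice condition} is that, possibly after exchanging the caps,
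\begin{equation}\label{lattice}
L^-\text{ is a circle cap, and $w^+$ and $(w^--sw^+)/\nu$ generate $\Z^k$.}
\end{equation}
It implies $k\le2$. The next lemma is a numerical form of \cite[Lemma 1.10]{Ho}.

\begin{lem}\label{pi1}
The space $X$ is simply-connected if and only if $\Gamma=\Gamma^-\Gamma^+$ and, when $k>0$, condition \eqref{lattice} holds.
\end{lem}

\begin{proof}
By van Kampen's theorem, $\pi_1(X)=\pi_1(G/H)/N^-N^+$, where the normal subgroup $N^\pm$ is the image of $\pi_1(K^\pm/H)$. As $G_s/U$ is simply-connected, the covering $G/U\to G/H$ gives an exact sequence
\[
1\to\Z^k\to\pi_1(G/H)\to\Gamma\to1 .
\]
The elements of $N^\pm$ are represented by the paths in $L^\pm/U$ from the base point to points of $\Gamma^\pm$. So $N^-N^+$ has image $\Gamma^-\Gamma^+$ in $\Gamma$. Its intersection with $\Z^k$ consists of the loops that run in $L^-/U$ to a point of $\Gamma^-\cap\Gamma^+$ and return in $L^+/U$.

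A cap that is not a circle cap lies in $G_s$, so paths in it project trivially to $T^k$. If there is no circle cap, the intersection is therefore zero. If $L^-$ is a circle cap, the classes of these loops are $(aw^--bw^+)/\nu$ with $b\equiv sa \pmod\nu$. They form the group generated by the two vectors in \eqref{lattice}.
\end{proof}

Since $\I(L)$ is normal in $\St(L)$, condition (3) of Theorem~\ref{A} is equivalent to
\begin{equation}\label{adm}
\Gamma\subset\St(L^-)\cap\St(L^+),\qquad \Gamma=\Gamma^-\Gamma^+ .
\end{equation}

\begin{lem}\label{split}
Let $(G,U)=(G_1\times G_2,U_1\times U_2)$, with $N_{G_2}(U_2)/U_2$ finite. Then every cap is $L_1\times U_2$ or $U_1\times L_2$, where $L_i$ is a cap of $(G_i,U_i)$.
\end{lem}

\begin{proof}
The group $U_2$ acts trivially on $\fr g_1/\fr u_1$ and has no non-zero fixed vector in $\fr g_2/\fr u_2$. Hence $\fr l/\fr u$ is the sum of its intersections with these two spaces, and $L=L_1\times L_2$. If $L$ is a circle cap, we conclude by dimension. Otherwise $L=SU$, and the simple normal subgroup $S$ lies in $L_1$ or in $L_2$.
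\end{proof}

Caps will be moved by means of the following standard fact (compare \cite[Section 1]{WZ}).

\begin{lem}\label{align}
Let $\Gamma$ be a closed subgroup of a compact Lie group $W$, and let $Z$ be the identity component of its centralizer.
\begin{enumerate}
\item[(a)] If $Y$ is a homogeneous space of $W$, then $Z$ is transitive on each component of the fixed point set $Y^\Gamma$.
\item[(b)] Let $V$ be an orthogonal (or unitary) representation in which $W$ is transitive on real (or complex) lines. Two $\Gamma$-invariant lines are perpendicular if their characters differ, and lie in the same $Z$-orbit if their characters agree.
\end{enumerate}
\end{lem}

\begin{proof}
The tangent space of $Y^\Gamma$ at $y$ is $(\fr w/\fr w_y)^\Gamma$, which is the image of $\fr w^\Gamma=\fr z$. So the $Z$-orbits are open in $Y^\Gamma$, and (a) follows. For (b), distinct eigenspaces of $\Gamma$ are orthogonal, and the lines in one eigenspace form a connected set of fixed points.
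\end{proof}

\section{Proof of Theorem~\ref{A}}\label{S:A}

\subsection{Notational conventions}\label{SS:notation}

The tables describe pairs without a torus factor. For a product of such pairs with $T^k$, the group $W$ is the product of the individual groups $W$ with $T^k$. If $S$ is listed with one factor, then $\I(SU)$ is the listed group, and $\St(SU)$ is the listed group times the remaining factors of $W$. The column $F$ gives the universal cover of $SU/U=S/(S\cap U)$, and AW stands for an Aloff--Wallach space.

\smallskip\noindent\textbf{Diagonal subgroups.} For $\emptyset\ne A\subset\{1,\dots,m\}$ and $g_r\in S^3$, define
\[
\varphi\colon S^3\to(S^3)^A\subset(S^3)^m,\qquad \varphi(x)=(g_rxg_r^{-1})_{r\in A}.
\]
If all $g_r=1$, we denote the image by $\Delta_A$. In row 1 we require that $g_r\in\{1,i,j,ij\}$ and that the projection $U_A$ of $U$ to $(S^3)^A$ lie in $\varphi(S^1)$. We put $P=S^3$ if $U_A=1$, $P=\Pin(2)$ if $\varphi(S^1)\subset U$, and $P=S^1$ otherwise. The group $W_\varphi$ consists of the classes of those elements of $N(U)$ whose $A$-component lies in $\varphi(S^3)\{\pm1\}^A$.

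\smallskip\noindent\textbf{Characters and roots.} An entry $\ker\lambda\subset D$ means that $\lambda\colon D\to S^1$ is a homomorphism with connected kernel, non-trivial on the intersection of $D$ with each simple factor of $G_s$. The letter $T$ denotes the standard maximal torus. For a root $\alpha$, we write $S_\alpha$ for its three-dimensional subgroup, $s_\alpha\in S_\alpha$ for an element inducing its reflection, and $W_{\pm\alpha}$ for the stabilizer of $\{\pm\alpha\}$. In row 8c, $\alpha$ is a root of $\SU(3)$ and $\beta$ is a root of $S^3$.

\smallskip\noindent\textbf{Caps labeled by vectors.} In rows 6, 8b, 8c and 9--11, $W$ acts orthogonally on $V=\R^2$ or $\R^3$, and $W_0$ acts as $\SO(V)$. The action is the standard one, except in row 10, where $(\epsilon,g)u=\epsilon\,gug^{-1}$ on $\Imag\mathbb H$. We write $W_u$ and $W_{\pm u}$ for the stabilizers of a unit vector $u$ and of $\R u$, and $\sigma_u$ for the reflection in $u^\perp$. Some caps are labeled $W$-equivariantly by unit vectors. In rows 9--11, $\SU(2)_u$ is the commutator subgroup of:
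\begin{itemize}
\item the stabilizer of the line $u\in\Sph^2=\CP^1$ in $\C^2\subset\C^3$ (row 9);
\item the centralizer of $\diag(i,u)$ (row 10);
\item the centralizer of $J\oplus J_u\in\fr{so}(2)\oplus\fr{so}(3)$, where $J$ is the complex structure of $\R^2$ and $J_ux=u\times x$ (row 11).
\end{itemize}
\emph{In the tables, $u$ takes only the values $\pm u_1,\pm u_2$}, for a fixed orthonormal pair. If $\dim V=3$, we identify $V$ with $\fr{su}(2)=\Imag\mathbb H$ as a $W_0$-module and take $u_1=i$, $u_2=j$.

In row 12, $\SU(3)_v\cong\SU(2)$ is the stabilizer of $v\in\C^3$, and $\delta=\diag(1,\omega,\omega^2)$ with $\omega=e^{2\pi i/3}$. We write $\SO(2)_{ab}$ for the real rotations of the $(e_a,e_b)$-plane, and $T'$ for the maximal torus containing $\SO(2)_{12}$.

\smallskip\noindent\textbf{Standard circle caps.} A circle cap is given by a circle $C\subset W$, and has $\I=C$ and $\St=N_W(C)$. If the pair of row 12 is not a factor, then $\fr w$ is a sum of an abelian algebra and copies of $\Imag\mathbb H$. The cap is then \emph{standard} if the projection of $\fr c$ to each copy lies in $\R i$ or in $\R j$. If the pair of row 12 is a factor, the cap is \emph{standard} if the projection of $C$ to $\SU(3)$ lies in $T$, $T'$ or $\SO(2)_{13}$.

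\subsection{Possible groups}

The proper closed connected subgroups of codimension at most $9$ in compact, simply-connected simple Lie groups are classical \cite{Dy}. Up to automorphism they are as follows, with the codimension in brackets.
\begin{itemize}
\item $S^3$: $S^1$ [2]; $1$ [3].
\item $\SU(3)$: $\UU(2)$ [4]; $\SU(2)$, $\SO(3)$ [5]; $T$ [6]; circles [7]; $1$ [8].
\item $\Sp(2)=\Spin(5)$: $\Spin(4)$ [4]; $\Sp(1)\times S^1$, $\UU(2)$ [6]; $\Sp(1)$, $\Spin(3)$, $\SU(2)_{\max}$ [7]; $T$ [8]; circles [9].
\item $\SU(4)=\Spin(6)$: $\Spin(5)$ [5]; $\UU(3)$ [6]; $\SU(3)$ [7]; $\mathrm S(\UU(2)\UU(2))$ [8]; $\Spin(4)$, $\SO(4)$ [9].
\item $\mathrm G_2$: $\SU(3)$ [6]; $\SO(4)$ [8].
\item $\Spin(7)$: $\Spin(6)$ [6]; $\mathrm G_2$ [7].
\item $\Sp(3)$: $\Sp(2)\Sp(1)$ [8].
\item $\SU(5)$: $\UU(4)$ [8]; $\SU(4)$ [9].
\item $\Spin(d+1)$ for $d=7,8,9$: $\Spin(d)$ [$d$].
\end{itemize}
Each of these pairs appears in the tables. Lists of low-dimensional homogeneous spaces are known (see, for example, \cite{BK}). We derive the form that we need.

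\begin{prop}\label{groups}
If \eqref{nonred} holds and $\dim G_s/U\le9$, then $(G_s,U)$ is a product of pairs from the tables, at most one of which has infinite $W$.
\end{prop}

\begin{proof}
Let $U_i$ be the projection of $U$ to the simple factor $G_i$, and let $c_i=\dim G_i/U_i$. Then $0<c_i\le9$, so $(G_i,U_i)$ is in the list above. Split off all factors for which $U_i\subset U$ and $N_{G_i}(U_i)/U_i$ is finite. We show that what remains, if non-trivial, is a single pair from the tables. This is clear if one factor remains, or if all remaining factors are $S^3$.

Suppose then that $r\ge2$ factors remain and that $G_1\ne S^3$, so that $c_1\ge4$. Put $D=\prod U_i$ and $e=\dim D/U$. Then $\sum c_i+e\le9$. If a simple ideal of $\fr u$ projected non-trivially to two factors, both would have $c_i\geq4$ and we would have $e\ge3$, which is impossible. Hence $U\supset[D,D]$.

If $e=0$, then every $N_{G_i}(U_i)/U_i$ is infinite. The only such pairs with $c_i\le6$ are $(S^3,1)$ and $(\SU(3),\SU(2))$, and we obtain row 4.

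If $e\ge1$, then $\sum c_i\le8$. When $r=2$, neither $U_i$ lies in $U$, so neither is semisimple. When $r\geq3$, we have $(c_i)=(4,2,2)$, and $U_1$ is not semisimple, since otherwise it would have been split off. Thus $(c_i)$ is $(4,2)$, $(4,4)$, $(6,2)$ or $(4,2,2)$, and no $U_i$ is semisimple. In the last three cases $e=1$ by dimension. In the first, $e=1$ because $U$ has non-trivial image in the two-dimensional torus $D/[D,D]$. So $U=\ker\lambda$, and $\lambda$ is non-trivial on every $U_i$, again because no further factor splits off. The list now gives rows 2, 3, 5 and 8.
\end{proof}

\subsection{Possible normal spaces of directions}\label{SS:caps}

For each row we now find all caps $L=SU$ that are not circle caps, together with $\I(L)$ and $\St(L)$. These caps lie in $G_s$, so we may take $k=0$. We will see that they are the listed caps, with the parameters $g_r$, $u$ and $v$ unrestricted and with arbitrary conjugates of $\SO(3)$ containing $U$.

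\smallskip\noindent\textbf{Row 1.} By \eqref{nonred}, $U$ is a torus. The connected simple subgroups of $(S^3)^m$ are the groups $\varphi(S^3)$. An element normalizes $\varphi(S^3)$ exactly when its $A$-component lies in $\varphi(S^3)\{\pm1\}^A$. This gives $\St$, and shows that $U_A$ is trivial or a circle in $\varphi(S^3)$. If $U_A=\varphi(S^1)$, then only elements of $\varphi(\Pin(2))$ in $\varphi(S^3)$ can normalize $U$. The element $\varphi(j)$ inverts the $A$-component of $U$ and fixes the rest. It therefore normalizes $U$ exactly when $\varphi(S^1)\subset U$. This gives $\I$.

\smallskip\noindent\textbf{Row 2.} The normalizer of $\Sp(1)$ is $\Sp(1)\times(S^3)^m$, and it contains $N(U)$. The complement $\mathbb H$ of its Lie algebra is the only non-trivial $\Sp(1)$-submodule of $\fr g/\fr u$ without fixed vectors. It generates $\fr{sp}(2)$. So a cap either lies in this normalizer and comes from row 1, or equals $\Sp(2)U$ by \eqref{factor}. The latter meets the normalizer in $\Delta_{\{1\}}U$, which gives $\I$.

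\smallskip\noindent\textbf{Row 3.} An element of $N(U)$ normalizes $D$ and takes $\lambda$ to $\lambda^{\pm1}$. It fixes the first component of $\lambda$, because $\UU(n_1-1)$ is its own normalizer. Hence it fixes $\lambda$, and $N(U)=D$. As a $U$-module,
\[
\fr g/\fr u=\R\oplus\bigoplus\C^{n_i-1}.
\]
The summands are irreducible and pairwise inequivalent. Indeed, if $n_i\geq3$, then $\SU(n_i-1)$ acts non-trivially only on the $i$th summand. An equivalence between two summands with $n_i=2$ would make $\lambda$ trivial on the first factor. The $i$th summand generates $\fr{su}(n_i)$, so \eqref{factor} gives the caps. Each of them contains $D$.

\smallskip\noindent\textbf{Row 4.} Here $N(U)=\UU(2)\times S^3$ and $\fr g/\fr u=\fr w\oplus\C^2$. A cap either contains $\SU(3)$ or lies in $N(U)$. This gives the two listed caps.

\smallskip\noindent\textbf{Row 5.} We have $N(U)=D\cup(j,j)D$, where the first $j$ is a scalar matrix. The module $\fr g/\fr u$ has irreducible summands of dimensions $1$, $6$ and $2$, and the last two generate the simple factors. The space $\Sp(2)U/U$ is covered by the Stiefel manifold $\Spin(5)/\Spin(3)$, which Theorem~\ref{WZ} excludes. This leaves $\UU(2)\times S^3$.

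\smallskip\noindent\textbf{Row 6.} Here $\fr g/\fr u=\fr{so}(2)\oplus(\R^{r-2}\otimes\R^2)$. The non-trivial irreducible submodules are $\R^{r-2}\otimes\ell$, for lines $\ell\subset\R^2$. With $\fr u$, such a module spans the Lie algebra of the stabilizer of a vector $u\perp\ell$. Any larger submodule generates $\fr g$, and $G$ is not a cap by Theorem~\ref{WZ}. The normalizer of the stabilizer of $u$ is the stabilizer of $\R u$.

\smallskip\noindent\textbf{Rows 7--11.} Now $U$ is a torus. Theorem~\ref{WZ} shows that $S\ne\Sp(2)$. It also shows that $S=\SU(3)$ gives a cap unless $(S\cap U)_0$ is conjugate to $\{\diag(z,\bar z,1)\}$, that is, unless $\lambda$ is orthogonal to a root of $S$. All other groups $S$ are three-dimensional.

Let $G$ be simple. If $U\not\subset S$, then $SU$ contains a maximal torus of $G$ that contains $U$. So $S$ is conjugate to some $S_\alpha$ under the centralizer of $U$. If $U\subset S$, then $U$ is a maximal torus of $S$. By conjugacy of maximal tori, the conjugates of $S$ that contain $U$ then form a single $W$-orbit. The only three-dimensional subgroups not conjugate to root subgroups are $\SO(3)\subset\SU(3)$ and $\SU(2)_{\max}\subset\Sp(2)$. Their maximal tori are the circles in rows 8a and 8b.

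Let $G=\SU(3)\times S^3$. Then $U$ projects onto the maximal tori of both factors, so every non-trivial projection of $S$ is a root subgroup. Thus $S$ is a root subgroup or the graph of a $U$-equivariant isomorphism $S_\beta\to S_\alpha$. Such an isomorphism exists exactly when $\alpha=\pm\beta$ on $\fr u$, which is row 8c. The graphs form a single $T$-orbit.

It remains to compute $\I$ and $\St$. In rows 7 and 8 the torus $U$ contains regular elements, so $N(U)\subset N(T)$ and $\St(S_\alpha U)=W_{\pm\alpha}$. In row 8, $W_0=T/U$, and $W/W_0$ is the stabilizer of $\pm\lambda$ in the Weyl group. The reflection $s_\alpha$ lies in this stabilizer exactly when $\lambda\perp\alpha$, that is, when $S_\alpha\cap T\subset U$. This gives $\I(S_\alpha U)$. If $\lambda$ is orthogonal to no root of $\SU(3)$, then no non-trivial Weyl element of $\SU(3)$ preserves $\pm\lambda$. Hence $\I(\SU(3)U)=W_0$.

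In row 8a, the $(3,3)$ entry and the action on $U$ identify $W$ with $S^1\times\{\pm1\}$. The normalizer of $\SO(3)$ is $\SO(3)\times\Z_3$, which gives the entries. In rows 8b and 8c, the additional cap $L$ is its own normalizer. (In row 8c, the centralizer of $S$ is $\{\diag(z,z,\bar z^2)\}\times\{\pm1\}$ up to conjugacy, and it lies in $U$.) The group $\I(L)$ has order $2$, lies outside $W_0$ apart from the identity, and inverts $W_0$. So $W\cong\OO(2)$, and the orbit $W/\I(L)$ is equivariantly the unit circle of $\R^2$. This defines the labels $u$ in these two rows.

In rows 9, 10 and 11, $N(U)$ is, respectively, $\UU(2)$, $\Pin(2)\times\Sp(1)$, and the preimage of $\mathrm S(\OO(2)\OO(3))$. The $W$-conjugates of the root subgroups are the groups in the table. In row 9 the entries for $\SU(2)_u$ are immediate. In rows 10 and 11, an element normalizes $\SU(2)_uU$ when it takes the defining element $\diag(i,u)$ or $J\oplus J_u$ to plus or minus itself, and it lies in $\SU(2)_uU$ when the sign is plus. An element $(\epsilon,g)$ in row 10 takes $\diag(i,u)$ to $\epsilon\diag(i,\epsilon gug^{-1})$. An element $g\in\OO(3)$ in row 11 takes $J\oplus J_u$ to $\det(g)(J\oplus J_{gu})$. This gives the entries for $\SU(2)_u$. The other entries are read off from the block forms.

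\smallskip\noindent\textbf{Rows 12--15.} In row 12, the caps are the conjugates of $\SU(2)$ and $\SO(3)$. In rows 13--15, $U$ is a maximal connected subgroup. The only candidate is $G$, and Theorem~\ref{WZ} decides whether it is a cap.

\subsection{Classification of pairs of caps}

We call a cap \emph{listed} if it is as in condition (2) of Theorem~\ref{A}.

\begin{prop}\label{position}
Let $(G_s,U)$ be a pair from the tables, and let $G=G_s\times T^k$. Suppose that the caps $L^\pm$ and the finite group $\Gamma$ satisfy \eqref{adm}. Then the operations of Theorem~\ref{structure} turn the diagram into one in which both caps are listed.
\end{prop}

\begin{proof}
We go through the rows.

\smallskip\noindent$\mathbf{G=(S^3)^m\times T^k.}$ The identity component of the centralizer of $H$ in the $r$th factor lies in $N(H)_0$. We may therefore move caps one factor at a time, applying Lemma~\ref{align}(b) to the projection of $H$ and $V=\Imag\mathbb H$. Circle caps are tori, so their Lie algebras project to $H$-invariant lines or to zero in each factor. For any other cap, $H$ normalizes $S=[L,L]$.

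\emph{Two circle caps.} In each factor, we can move $L^-$ so that the two lines are equal or perpendicular. They are already equal where $U$ projects non-trivially. Conjugating the diagram in each factor makes both caps standard, with $U\subset T^m$.

\emph{One circle cap, say $L^-$.} After conjugation, $S^+=\Delta_A$. Then $H$ acts in the same way on all factors in $A$. If $U_A\ne1$, the lines of $\fr l^-$ in these factors are those of $\fr u$, so they coincide. If $U_A=1$, the projection of $\fr l^-$ to these factors has dimension at most one. Its non-zero components then all have the same character, and we can move $L^-$ so that their lines coincide. Conjugating by $\Delta_A$ and by the other factors puts $L^-$ in $T^m\times T^k$.

\emph{No circle cap.} Let $A^\pm$ be the index sets of $S^\pm$, and conjugate so that $S^+=\Delta_{A^+}$. If $A^-\cap A^+=\emptyset$, we may also assume that $S^-=\Delta_{A^-}$. Conjugating by $S^-S^+$ and by the other factors then puts $U$ in $T^m$.

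Otherwise, parametrize $S^-$ so that $g_r=1$ for some $r\in A^-\cap A^+$, and conjugate so that $g_r=1$ for $r\in A^-\setminus A^+$. The group $H$ acts on all factors in $A^+$ through one homomorphism $\rho\colon H\to\SO(3)$. It acts on a factor $r\in A^-$ through $\bar g_r\rho\,\bar g_r^{-1}$, where $\bar g_r$ is the image of $g_r$ in $\SO(3)$. Hence $H$ acts through $\rho$ on all factors in $A=A^-\cup A^+$, and every $\bar g_r$ centralizes $R=\rho(H)$. By moving $L^-$, we can replace each $\bar g_r$ by any element of the same component of the centralizer of $R$. This centralizer is conjugate to $\SO(3)$, $\OO(2)$, $\SO(2)$, $\Z_2^2$, $\Z_2$ or $1$. So, after conjugating by $\Delta_A$, each of its components contains the image of one of $1,i,j,ij$, and the torus $R_0$ fixes $i$. We may thus take $g_r\in\{1,i,j,ij\}$. Conjugation in the remaining factors puts $U$ in $T^m$.

\smallskip\noindent\textbf{Row 2.} If neither cap is $\Sp(2)U$, we apply the previous case. The cap $\Sp(2)U$ is unchanged by conjugation in $\Sp(2)$, and we may treat it as $\Delta_{\{1\}}U$ in that argument.

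\smallskip\noindent\textbf{Rows 3--11 and 13--15.} Every cap that is invariant under $W_0$ is listed. This settles rows 3, 5, 7 and 13--15, and row 8 apart from its three special cases. In row 8a, $W$ is abelian and $W_0$ is transitive on the copies of $\SO(3)$ containing $U$. So each such cap can be moved to the listed one.

In rows 4, 6, 8b, 8c and 9--11, every cap that is not $W_0$-invariant has an \emph{axis} in $V$, where $V=\Imag\mathbb H$ in row 4. For a labeled cap the axis is $\R u$. For a circle cap it is the projection of $\fr c$ to $\fr{su}(2)$. The axis depends $W$-equivariantly on the cap, because for $\dim V=3$ the representations $V$ and $\fr{su}(2)$ agree up to a sign. In particular, the axes of $L^\pm$ are $\Gamma$-invariant. By Lemma~\ref{align}(b), we may assume that they are equal or perpendicular. Conjugating the diagram by $W_0$ then makes every axis $\R u_1$ or $\R u_2$.

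\smallskip\noindent$\mathbf{G=SU(3)\times T^k,\ U=1.}$ Given a circle cap, let $Y\in\fr{su}(3)$ be the projection of a generator of its Lie algebra, and let $\chi\colon\Gamma\to\{\pm1\}$ be the character by which $\Gamma$ acts on that generator. Let $E_\chi\subset\fr{su}(3)$ be the $\chi$-eigenspace. We use two observations.
\begin{enumerate}
\item[(i)] If $\chi=1$, then $Y$ can be moved into any Cartan subalgebra of $E_1$. Indeed, $E_1$ is the Lie algebra of the centralizer of $\Gamma$ in $\SU(3)$.
\item[(ii)] If $\chi\ne1$, then the circle lies in $\SU(3)$, and $\R Y$ can be moved to any line in $E_\chi$. Indeed, each element of $E_\chi$ is conjugate to its negative, so its eigenvalues are $it,-it,0$. The lines in $E_\chi$ thus form a connected subset of a single $\SU(3)$-orbit, and Lemma~\ref{align}(a) applies.
\end{enumerate}

\emph{Case 1: $L^+=\SO(3)$.} Then $\Gamma\subset\SO(3)\times\Z_3\times T^k$. Let $R$ be its projection to $\SO(3)$.

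Suppose that $L^-$ is a circle. The space $E_\chi$ is invariant under complex conjugation. So it is the sum of its intersections with $\fr{so}(3)$ and with the space $\fr p$ of purely imaginary symmetric matrices in $\fr{su}(3)$. If $E_\chi\subset\fr p$, then conjugation by $\SO(3)$ diagonalizes $Y$. Otherwise, by (i) or (ii), we can move $Y$ so that it commutes with a non-zero element of $\fr{so}(3)$. Conjugation by $\SO(3)$ then puts $Y$ in $\fr t'$.

Suppose that $L^-=\SU(3)_v$. The group $R$ acts on $\C v$ by a character. If this character is real, its eigenspace contains a real vector, and we can move $v$ to such a vector by Lemma~\ref{align}(b). If it is not real, then $v\perp\bar v$. Conjugation by $\SO(3)$ and scaling give $v=e_3$ or $v=e_1+ie_2$.

Suppose that $L^-=g\,\SO(3)g^{-1}$. Then $L^-=L_B:=\{h\in\SU(3): hBh^t=B\}$, where $B=gg^t$. The matrix $B$ is symmetric and unitary, so it has a real orthonormal eigenbasis. Since $R\subset L_B\Z_3$, there is a character $\psi\colon R\to\Z_3$ with $hBh^{-1}=\psi(h)B$. If $\psi=1$, then $R$ preserves the eigenspaces of $B$. The unitary matrices $B'$ that are scalar on each of these eigenspaces are symmetric, and they form a connected set containing $B$ and the identity. Every $L_{B'}$ is $\Gamma$-invariant, so Lemma~\ref{align}(a) moves $L^-$ to $\SO(3)$. If $\psi\ne1$, the spectrum of $B$ is invariant under multiplication by $\omega$. After conjugation by $\SO(3)$, the matrix $B$ is then a multiple of $\delta^2$, and $L^-=\delta\,\SO(3)\delta^{-1}$.

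\emph{Case 2: $L^+=\SU(3)_{e_3}$, and $L^-$ is not conjugate to $\SO(3)$.} Then $\Gamma\subset\UU(2)\times T^k$. If $L^-=\SU(3)_v$, then by Lemma~\ref{align}(b) either $\C v$ can be moved to $\C e_3$ or $v\perp e_3$. In the second case, conjugation by $\UU(2)$ gives $v=e_1$.

Let $L^-$ be a circle. If $\chi=1$, use (i) with a Cartan subalgebra that contains the center of $\fr u(2)$. This moves $Y$ into $\fr u(2)$. If $\chi\ne1$, then (ii) moves $Y$ into one of the two $\Gamma$-invariant summands of $\fr{su}(3)=\fr u(2)\oplus\C^2$. In either case, conjugation by $\UU(2)$ puts $Y$ in $\fr t$ or in $\fr{so}(2)_{13}$.

\emph{Case 3: both caps are circles.} Suppose first that one of the characters is trivial, say $\chi^-$. By \eqref{adm}, the group $L^-\Gamma=L^-\Gamma^+$ is abelian, since $\Gamma^+$ is cyclic and centralizes $L^-$. We conjugate its projection to $\SU(3)$ into $T$. If $\chi^+=1$, then (i) moves $Y^+$ into $\fr t$. Otherwise $E_{\chi^+}$ is a sum of root planes. Then (ii) moves $Y^+$ into one of them, and conjugation by $N(T)$ gives $L^+=\SO(2)_{12}$.

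Suppose finally that both characters are non-trivial, so that $\Gamma\subset\SU(3)$. Let $a$ and $b$ generate $\Gamma^-$ and $\Gamma^+$. By \eqref{adm}, $a$ inverts $L^+$ and $b$ inverts $L^-$. Hence $a^2=aba^{-1}b^{-1}=b^{-2}$. Thus $b$ both fixes and inverts $a^2$, and $a^4=1$. It follows that $\Gamma$ is a quotient of the quaternion group $Q_8$. It maps onto $\Z_2^2$ under $(\chi^-,\chi^+)$, so it is $\Z_2^2$ or $Q_8$.

If $\Gamma\cong\Z_2^2$, we may take $\Gamma$ to be diagonal. The spaces $E_{\chi^\pm}$ are then distinct root planes. After permuting coordinates, (ii) gives $L^-=\SO(2)_{12}$ and $L^+=\SO(2)_{13}$. If $\Gamma\cong Q_8$, it is conjugate to the standard $Q_8\subset\SU(2)$, and the spaces $E_{\chi^\pm}$ are perpendicular lines in $\fr{su}(2)$. Conjugation by $\SU(2)$ gives $L^-\subset T$ and $L^+=\SO(2)_{12}$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{lem}\label{metric}
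Let $L$ be a listed cap, let $\Gamma=H/U\subset\St(L)$ be finite, and put $K=LH$. Then $K/H$ is a circle or has a $K$-invariant metric of positive curvature if and only if condition (4) of Theorem~\ref{A} holds for $L$.
\end{lem}

\begin{proof}
This is clear for circle caps. In row 6, the invariant metric on $L/U$ is round and unique up to scale, so $H$ preserves it.

In all other rows, $H$ normalizes $S$, and $S$ is three-dimensional or a factor of $G$. So each $h\in H$ acts on $S$ as conjugation by an element of $S$, which normalizes $J=(S\cap U)_0$. The $K$-invariant metrics on $K/H=S/(S\cap H)$ correspond to the $S$-invariant metrics on $S/J$ that are preserved by these conjugations. If $S/J$ is not the flag manifold, Theorem~\ref{WZ} provides one of positive curvature; for spheres and projective spaces the standard metric will do, in any dimension. If $S/J$ is the flag manifold, these metrics correspond to the invariant metrics on $\SU(3)/J'$, where $J'$ is the projection of $H$. The last assertion of Theorem~\ref{WZ} now gives (4).
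\end{proof}

Let $X$ be as in Theorem~\ref{A}. Lemma~\ref{pi1} and Proposition~\ref{groups} give (1). Regard $T^k$ as part of the factor with infinite $W$, or as a factor of its own if there is none. By Lemma~\ref{split}, each cap belongs to a single factor.

If both caps belong to the same factor, then so does $\Gamma=\Gamma^-\Gamma^+$, and Proposition~\ref{position} gives (2). If they belong to different factors, we conjugate in these factors separately. This again gives (2), since any single cap is conjugate to a listed one by Proposition~\ref{position} with $\Gamma=1$. Conditions (3) and (5) follow from Lemma~\ref{pi1}, and (4) follows from Lemma~\ref{metric}.

Conversely, assume (1)--(5). By (3), $H$ normalizes $L^\pm$, so $L^\pm H$ are closed subgroups with identity components $L^\pm$. By Lemma~\ref{metric} and Theorem~\ref{structure}, the diagram defines a closed Alexandrov space of cohomogeneity one. It is simply-connected by Lemma~\ref{pi1}.

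Finally, if $G_s=(S^3)^m$, then \eqref{nonred} already shows that $(G_s,U)$ is in row 1. The treatment of that row used no bound on the dimension. This proves Theorem~\ref{A}. \qed

\section{Proof of Theorem~\ref{B}}\label{S:B}

An orbifold is \emph{good} if it is covered by a manifold. In a good orbifold, every local group injects into the orbifold fundamental group \cite[Proposition 1.18]{Da}.

We use the structure theorem of Gonz\'alez, as stated in \cite[Section 4]{GZ}. A closed smooth cohomogeneity one orbifold whose orbit space is an interval is a union of two cone bundles as in Theorem~\ref{structure}, and its principal orbits consist of regular points. Each $K^\pm/H$ is a spherical space form $\Sph^{l_\pm}/\Pi^\pm$, where $\Pi^\pm$ is the local group along $G/K^\pm$. Conversely, every diagram of this kind defines such an orbifold. After choosing an invariant Riemannian metric, $K^\pm$ acts on $\Sph^{l_\pm}/\Pi^\pm$ by isometries of the round metric. As in Section~\ref{S:prelim}, simple connectivity gives $l_\pm\ge1$.

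\subsection{The criterion}

Suppose that $Q$ is equivariantly homeomorphic to a good cohomogeneity one orbifold $Q'$. The operations of Theorem~\ref{structure} preserve \eqref{inj}, so we may use the diagram of $Q'$. If $l_\pm\ge2$, then $\Pi^\pm=\pi_1(K^\pm/H)$. The injection of this local group factors as
\[
\pi_1(K^\pm/H)\to\pi_1(G/H)\to\pi_1^{orb}(Q'),
\]
and \eqref{inj} follows.

Conversely, assume \eqref{inj}. Passing to a finite cover of $G$ does not change the orbits, so let $G=G_s\times T^k$. Then $\pi_1(G/U)=\Z^k/\Lambda$, where $\Lambda$ is the image of $\pi_1(U)$. Choose a subgroup of finite index in $\Z^k$ that has $\Lambda$ as a direct summand, and pass to the corresponding cover of $T^k$. Now $\pi_1(G/U)$ is torsion-free.

If $l_\pm\ge2$, the finite group $\pi_1(L^\pm/U)$ therefore maps trivially to $\pi_1(G/U)$, and hence to $\pi_1(G/H)$. It is a subgroup of $\pi_1(K^\pm/H)$, so it is trivial by \eqref{inj}. Thus, for every value of $l_\pm$, the space $L^\pm/U$ with the lifted metric is a round sphere. It bounds a disk $D^\pm$ on which $L^\pm$ acts linearly, and
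\[
M=G\times_{L^-}D^-\ \cup_{G/U}\ G\times_{L^+}D^+
\]
is a smooth $G$-manifold. Conjugation by $h\in H$ is an isometry of $L^\pm/U$, so it extends to a linear map $x\mapsto h\cdot x$ of $D^\pm$. The maps $[g,x]\mapsto[gh^{-1},h\cdot x]$ on the two halves both restrict to $gU\mapsto gh^{-1}U$ on $G/U$. They define a smooth action of $\Gamma$ on $M$ that commutes with $G$. The good orbifold $M/\Gamma$ has diagram $(G,H,K^-,K^+)$, so it is equivariantly homeomorphic to $Q$.

\subsection{Dimensions at most 5}

Restricting to a normal subgroup with the same orbits does not change the fibrations $G/H\to G/K^\pm$. So we may assume \eqref{nonred}. Since $\dim G_s/U\le4$, the space $G_s/U$ is a point, $\Sph^2$, $\Sph^3$, $\Sph^2\times\Sph^2$, $\Sph^4$ or $\CP^2$. By Lemma~\ref{split} and Subsection~\ref{SS:caps}, $L/U$ is simply-connected for every cap that is not a circle cap. Hence $\pi_1(K^\pm/H)=\Gamma^\pm$ when $l_\pm\geq2$. This group injects into the quotient $\Gamma$ of $\pi_1(G/H)$, and \eqref{inj} holds.

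\subsection{Dimensions at least 6}

In diagram \eqref{wps}, $G/H$ is simply-connected and $K^+/H=\Sph^3/\Z_q$. So \eqref{inj} fails in dimension $6$. Products of this orbifold with homogeneous spheres $\Sph^{n-6}$ give examples for all $n\ge8$. For $n=7$, take
\[
G=S^3\times S^3\times S^1,\quad H=\{(z,z^q,1)\},\quad K^-=\{(z,z^q,w)\},\quad K^+=S^3\times S^1\times1 ,
\]
where $z,w\in S^1$ and $q\ge2$. The underlying space is simply-connected by Lemma~\ref{pi1}. Here $\pi_1(K^+/H)=\Z_q$ and $\pi_1(G/H)=\Z$, so \eqref{inj} fails again. This proves Theorem~\ref{B}. \qed

\clearpage

\begin{table}[htbp]
\centering\footnotesize
\begin{tabular}{lllllll}
\toprule
 & $G_s$ and $U$ & $W$ & $S$ & $F$ & $\I$ & $\St$\\
\midrule
1 & $(S^3)^m$; a subtorus of $T^m$ & $N(U)/U$ & $\varphi(S^3)$ & $\Sph^2$, $\Sph^3$ & $\varphi(P)U/U$ & $W_\varphi$\\
\addlinespace
2 & $\Sp(2)\times(S^3)^{m-1}$; $\Sp(1)\times U'$, & as for $U'$ & \multicolumn{4}{l}{all entries of row 1 for $U'$}\\
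 & \quad $U'$ as in row 1, $m=1,2$ & & $\Sp(2)$ & $\CP^3$, $\Sph^7$ & as for $\Delta_{\{1\}}$ & $W$\\
\addlinespace
3 & $\prod\SU(n_i)$, $n_1\ge3$, $n_i\geq2$; & $S^1$ & $\SU(n_i)$ & $\Sph^{2n_i-1}$ & $W$ & $W$\\
 & \quad $\ker\lambda\subset\prod\UU(n_i-1)$\\
\addlinespace
4 & $\SU(3)\times S^3$; $\SU(2)\times1$ & $S^1\times S^3$ & $\SU(3)$ & $\Sph^5$ & $S^1\times1$ & $W$\\
 & & & $1\times S^3$ & $\Sph^3$ & $1\times S^3$ & $W$\\
\addlinespace
5 & $\Sp(2)\times S^3$; $\ker\lambda\subset\UU(2)\times S^1$ & $S^1\cup(j,j)S^1$ & $1\times S^3$ & $\Sph^3$ & $W_0$ & $W$\\
\addlinespace
6 & $\Spin(r)$; $\Spin(r-2)$, $r=5,6$ & $\OO(2)$ & $\Spin(u^\perp)$ & $\Sph^{r-2}$ & $W_u$ & $W_{\pm u}$\\
\bottomrule
\end{tabular}
\medskip
\caption{Products of copies of $S^3$, and pairs with $U$ neither abelian nor maximal}\label{T1}
\end{table}

\begin{table}[htbp]
\centering\footnotesize
\setlength{\tabcolsep}{4pt}
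\begin{tabular}{lllllll}
\toprule
 & $G_s$ and $U$ & $W$ & $S$ & $F$ & $\I$ & $\St$\\
\midrule
7 & $\SU(3)$ or $\Sp(2)$; $T$ & $N(T)/T$ & $S_\alpha$ & $\Sph^2$ & $\langle s_\alpha\rangle$ & $W_{\pm\alpha}$\\
 & & & $\SU(3)$ & flag & $W$ & $W$\\
\addlinespace
8 & $\SU(3)$, $\Sp(2)$ or $\SU(3)\times S^3$; & $N_{N(T)}(U)/U$ & $S_\alpha$, $\alpha\perp\lambda$ & $\Sph^2$ & $\langle s_\alpha\rangle$ & $W_{\pm\alpha}$\\
 & \quad $\ker\lambda\subset T$, with $\lambda$ not & & $S_\alpha$, $\alpha\not\perp\lambda$ & $\Sph^3$ & $W_0$ & $W_{\pm\alpha}$\\
 & \quad proportional to a root & & $\SU(3)$, if no $\alpha\perp\lambda$ & AW & $W_0$ & $W$\\
\addlinespace
8a & $\SU(3)$; $\diag(z,\bar z,1)$ & $S^1\times\{\pm1\}$ & one $\SO(3)\supset U$ & $\Sph^2$ & $\langle(-1,-1)\rangle$ & $\I\times\Z_3$\\
8b & $\Sp(2)$; $\diag(z^3,z)$ & $\OO(2)$ & $\SU(2)_{\max}$, label $u$ & $\Sph^2$ & $W_u$ & $W_u$\\
8c & $\SU(3)\times S^3$; $\lambda=\alpha-\beta$ & $\OO(2)$ & graph, label $u$ & $\Sph^2$ & $W_u$ & $W_u$\\
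\addlinespace
9 & $\SU(3)$; $\diag(z,z,\bar z^2)$ & $\SO(3)$ & $\SU(3)_{e_3}$ & $\Sph^3$ & $W$ & $W$\\
 & & & $\SU(3)$ & AW & $W$ & $W$\\
 & & & $\SU(2)_u$ & $\Sph^3$ & $W_u$ & $W_u$\\
\addlinespace
10 & $\Sp(2)$; $\diag(z,1)$ & $\{\pm1\}\times S^3$ & $\Sp(1)\times1$ & $\Sph^2$ & $\{\pm1\}\times1$ & $W$\\
 & & & $1\times\Sp(1)$ & $\Sph^3$ & $W_0$ & $W$\\
 & & & $\SU(2)_u$ & $\Sph^3$ & $(W_u)_0$ & $W_u$\\
\addlinespace
11 & $\Spin(5)$; $\Spin(2)$ & $\OO(3)$ & $\Spin(\R^3)$ & $\Sph^3$ & $W_0$ & $W$\\
 & \quad (that is, $\diag(z,z)\subset\Sp(2)$) & & $\Spin(\R^2\oplus\R u)$ & $\Sph^2$ & $\langle\sigma_u\rangle$ & $W_{\pm u}$\\
 & & & $\SU(2)_u$ & $\Sph^3$ & $(W_u)_0$ & $W_u$\\
\addlinespace
12 & $\SU(3)$; $1$ & $\SU(3)$ & $\SU(3)_v$, where & $\Sph^3$ & $S$ & $\SU(3)_{\C v}$\\
 & & & \ $v=e_1,\,e_3,\,e_1+ie_2$\\
 & & & $\SO(3)$, $\delta\,\SO(3)\delta^{-1}$ & $\Sph^3$ & $S$ & $S\times\Z_3$\\
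\bottomrule
\end{tabular}
\medskip
\caption{The remaining pairs with $U$ abelian. Rows 8a--8c are special cases of row 8, and their caps come in addition to those of row 8. An entry $S=\SU(3)$ applies only when $G_s$ has such a factor.}\label{T2}
\end{table}

\begin{table}[htbp]
\centering\footnotesize
\begin{tabular}{lllll}
\toprule
 & $G_s/U$ & $W$ & $S$ & $\I=\St$\\
\midrule
13 & $\Spin(d+1)/\Spin(d)$ for $4\le d\le9$, \ $\mathrm G_2/\SU(3)$, \ $\Spin(7)/\mathrm G_2$ & $\Z_2$ & $G_s$ & $W$\\
\addlinespace
14 & $\SU(d+1)/\UU(d)$ for $2\le d\le4$, \ $\Sp(3)/\Sp(2)\Sp(1)$, \ $\Sp(2)/\SU(2)_{\max}$ & $1$ & $G_s$ & $1$\\
\addlinespace
15 & $\SU(3)/\SO(3)$, \ $\Sp(2)/\UU(2)$, \ $\SU(4)/\mathrm S(\UU(2)\UU(2))$, & finite & none & \\
 & \quad $\SU(4)/\SO(4)$, \ $\mathrm G_2/\SO(4)$\\
\bottomrule
\end{tabular}
\medskip
\caption{The remaining pairs with $U$ a maximal connected subgroup}\label{T3}
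\end{table}

\clearpage

\end{document}
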